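\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\title{\textbf{All zero-curvature representations of the Sawada--Kotera equation and related fifth-order equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to local gauge transformations, the zero-curvature representations of the equations $u_t+u_{xxxxx}+\alpha uu_{xxx}+\beta u_xu_{xx}+\gamma u^2u_x=0$ with $\beta\neq2\alpha,3\alpha$. The matrices may have any size, be reducible, and depend on $x$, $t$ and derivatives of any order. Every representation has an explicit normal form, unique up to a constant conjugation. In particular, the two known Lax pairs of the Sawada--Kotera equation exhaust its $3\times3$ representations, apart from those built from conservation laws and one parameter-free $2\times2$ representation, while the Kaup--Kupershmidt equation has no second $3\times3$ Lax pair.
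\end{abstract}

\section{Introduction}

The Sawada--Kotera equation \cite{SK} has the classical Lax operator $D_x^3+uD_x$ \cite{DG}. Hickman, Hereman, Larue, and G\"okta\c{s} \cite{HHLG} found a second one, $D_x^3+uD_x+u_x$. Sakovich \cite{Sak} compared the two Lax pairs as zero-curvature representations (ZCRs)
\begin{equation}
D_tX-D_xT+[X,T]=0 , \label{zcr}
\end{equation}
whose matrices $X$ are
\begin{equation}
X_1(\lambda)=\begin{pmatrix}0&1&0\\0&0&1\\ \lambda&-u&0\end{pmatrix},\qquad
X_2(\mu)=\begin{pmatrix}0&1&0\\0&0&1\\ \mu-u_x&-u&0\end{pmatrix}. \label{x12}
\end{equation}
He proved that a gauge transformation
\begin{equation}
X\mapsto GXG^{-1}+(D_xG)G^{-1},\qquad T\mapsto GTG^{-1}+(D_tG)G^{-1} \label{gauge}
\end{equation}
relates them exactly when $\mu=\lambda\neq0$. If a transposition with a change of sign is applied first, the condition becomes $\mu=-\lambda$, zero included. It is natural to ask which other ZCRs exist, and which of them are gauge equivalent.

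The closest work on this question that we know is due to Igonin and Manno. They attached to a scalar evolution equation a tower of Lie algebras governing its ZCRs of all orders \cite{IM1}. For a class containing the Sawada--Kotera equation, they proved that all higher algebras of the tower are iterated central extensions of the first-order one \cite{IM2}. They also studied a fifth-order family of Fordy \cite{F}, describing its algebras up to nilpotent ideals \cite{IM2,IM3}. Such descriptions leave reducible ZCRs unclassified, and the phenomenon found in \cite{Sak} concerns reducible ZCRs.

In this paper we give an exact classification for the equations
\begin{equation}
u_t+u_5+\alpha uu_3+\beta u_1u_2+\gamma u^2u_1=0,\qquad \beta\neq2\alpha,\quad\beta\neq3\alpha , \label{eq}
\end{equation}
integrable or not, where $u_k=D_x^ku$. All functions, including gauge transformations, are germs of smooth (or analytic) complex-valued functions of $x$, $t$ and finitely many $u_k$ at an arbitrary point. Rescaling $u$, we assume throughout that
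\begin{equation}
\alpha=5n,\qquad \beta=15n-10,\qquad n\in\mathbb{C},\quad n\neq2 .
\end{equation}
Fordy's family is then $\gamma=25n-20$. It contains the Sawada--Kotera equation ($n=1$) and the Kaup--Kupershmidt equation \cite{Kaup} ($n=4$). Our result is the following.

\emph{Every ZCR of \eqref{eq} is gauge equivalent to a ZCR with
\begin{equation}
X=e+a-uf+\sum_i\rho_iZ_i , \label{nf}
\end{equation}
where the $\rho_i$ are the conserved densities, and $T$ is the matrix, specified in Section~\ref{s2}. The matrices $e,f,h,a,Z_i$, called generators, are constant. Finitely many $Z_i$ are nonzero, the $Z_i$ commute with all generators, and
\begin{equation}
[h,e]=2e,\quad[h,f]=-2f,\quad[e,f]=h,\quad[h,a]=-na,\quad[f,a]=0 . \label{rel}
\end{equation}
The only further relations are
\begin{equation}
\begin{aligned}
&e=f=h=a=0&&\text{if }\gamma\neq25n-20,\\
&a=0&&\text{if }\gamma=25n-20,\ n\neq1,4,\\
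&(\ad a)^5e=0&&\text{for the Sawada--Kotera equation},\\
&(\ad a)^2e=0&&\text{for the Kaup--Kupershmidt equation}.
\end{aligned}\label{serre}
\end{equation}
Any such generators give a ZCR. Two of these ZCRs are gauge equivalent if and only if their generators are simultaneously conjugate.}

Section~\ref{s2} constructs the normal forms. In Sections~\ref{s3}--\ref{s5} we extract the generators from an arbitrary ZCR, and in Section~\ref{s6} we complete the proof. Section~\ref{s7} lists the ZCRs of the two integrable equations, and Section~\ref{s8} comments on the excluded coefficients.

We rely on the characteristic matrix of Marvan \cite{M} and Sakovich \cite{S1}. We apply to it two tools from the theory of scalar equations: formal conservation laws \cite{MSS}, and the divisibility arguments of the symbolic method \cite{SW}. The centrality of leading coefficients, used in Section~\ref{s4}, is a covariant version of an idea of \cite{IM2}.

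\section{Normal forms}\label{s2}

We give $u_k$ the rank $k+2$ and write $\dot\varphi=-D_t\varphi$ for scalar functions. Let $B$ be the linearization operator of $\dot u=u_5+\dotsb$. Its negative adjoint is
\begin{equation}
A=-B^\dagger=D^5+5nuD^3+10u_1D^2+(10u_2+\gamma u^2)D .
\end{equation}
If $\chi=\delta\psi/\delta u$, then $\delta\dot\psi/\delta u=\dot\chi-A(\chi)$. Thus $\psi$ is a conserved density exactly when $\dot\chi=A(\chi)$.

We use the following densities $\rho_i$, with $\chi_i=\delta\rho_i/\delta u$ and fluxes $\sigma_i$ satisfying $D_t\rho_i=D_x\sigma_i$.
\begin{itemize}
\item $\rho_0=u$.
\item One polynomial density $\rho_p$ for each $p\ge1$ for which there is a conserved density with $\chi_p=u_{2p}+\dotsb$ homogeneous of rank $2p+2$. Such $p$ are called admissible.
\item $\rho_*=xu-10t\rho_1$, provided that $1$ is admissible and $\chi_1=u_2+\gamma u^2/10$. It is conserved because $A(x)=10\chi_1$.
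\end{itemize}
For $1\times1$ matrices, our result says that these span all conservation laws modulo trivial ones.

Let matrices satisfy \eqref{rel}. By weights we mean eigenvalues of $\ad h$. Put
\[
a_j=(\ad e)^ja,\qquad z=[a,a_1]=-(\ad a)^2e,\qquad\theta=(\ad a)^3z=-(\ad a)^5e .
\]
If $a\neq0$, it is a lowest weight vector of a finite-dimensional $\mathfrak{sl}_2$-module. Hence $a_{n+1}=0$, and
\begin{equation}
[f,a_j]=j(n+1-j)a_{j-1},\qquad[f,z]=0,\qquad[e,z]=[a,a_2]. \label{br}
\end{equation}
With $w=2u_2+(5n-4)u^2$, define $X_0=e+a-uf$ and
\begin{align}
T_0={}&\left(\tfrac12w_{xx}+uw\right)f+\tfrac12w_xh-we+\bigl(nu_2+(7n-8)u^2\bigr)a\notag\\
&+(n+2)\bigl(u_1a_1+ua_2+uz\bigr)+T_5 ,\\
R={}&wh+w_xf+(n+2)\bigl(nu_1a+2(n-1)ua_1+a_3+2[a,a_2]+[a,z]\bigr). \label{R}
\end{align}
Here $T_5=3[a_1,z]-\frac32[a,[a,z]]$ for $n=1$, $T_5=\frac32a_4-3[a,a_3]$ for $n=4$, and $T_5=0$ otherwise.

Suppose that $\gamma=25n-20$, and that $a=0$, or $n=1$, or $n=4$ and $z=0$. Then $[a,a_2]=0$, and
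\[
[f,T_5]=(n+2)(a_3+[a,z]),\qquad[e+a,T_5]=-\tfrac32\theta .
\]
For $n=4$, the second equality uses $0=(\ad e)^2z=[a_1,a_2]+[a,a_3]$ and $0=(\ad e)^3z=2[a_1,a_3]+[a,a_4]$. Collecting the coefficients of $f,h,e,a,a_1,a_2,z$, we obtain
\begin{equation}
D_tX_0-D_xT_0+[X_0,T_0]=-\tfrac32\theta,\qquad[f,T_0]=R . \label{id}
\end{equation}
In the first identity, the coefficient of $f$ is $-(u_t+\frac12w_{xxx}+2uw_x+u_1w)$, which vanishes by \eqref{eq}.

Consequently, under the relations stated in the Introduction, the matrices
\begin{equation}
\hat X=X_0+\sum_i\rho_iZ_i,\qquad\hat T=T_0+\sum_i\sigma_iZ_i \label{hat}
\end{equation}
form a ZCR. We call it a normal form.

\section{Covariant linearization}\label{s3}

Now let $(X,T)$ be an arbitrary ZCR of \eqref{eq}. For a matrix function $M$, put
\[
M'=\nabla M=D_xM-[X,M],\qquad\dot M=-D_tM+[T,M].
\]
These derivations commute by \eqref{zcr}. We use formal series $\sum_{k\le k_0}M_kD^k$, with the rule $DM=MD+M'$. The dot, and commutators with matrices, act coefficientwise. The subscripts $+$ and $-$ denote the parts with $k\ge0$ and $k<0$. The adjoint is $(MD^k)^\dagger=(-D)^kM$. The symbol of a series is obtained by replacing $D$ with a variable $\xi$ or $\eta$.

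Let $M_*=\sum_k(\partial M/\partial u_k)D^k$ and $\Gamma=D^{-1}X_*$. Then $\Gamma_-=D^{-1}C$, where $C=\sum_k(-\nabla)^k\partial X/\partial u_k$ is the characteristic matrix. Linearizing \eqref{zcr} gives $(X_*)\dot{}+X_*B=-DT_*$, that is,
\begin{equation}
\dot\Gamma+\Gamma B=-T_* . \label{gam}
\end{equation}
The coefficient of $D^{-1}$ is the known equation $\dot C=A(C)$.

Define $\ell(M)=M_*-[\Gamma,M]$. This operation obeys the Leibniz rule coefficientwise and coincides with $\varphi\mapsto\varphi_*$ on scalars. From $D\Gamma=X_*$ and \eqref{gam},
\begin{equation}
\ell(M')=D\ell(M),\qquad\ell(\dot M)=\ell(M)\dot{}+\ell(M)B . \label{rules}
\end{equation}

Put $S=\ell(C)$, $K=S_+$, $U=[C',C]$ and $V=[C'',C']$. Then
\[
S_-=-[D^{-1}C,C]=UD^{-2}+\dotsb
\]
is self-adjoint. So is $K$. Indeed, let
\[
\Omega(\xi,\eta)=\Gamma_+(\eta)_*(\xi)-\Gamma_+(\xi)_*(\eta)-[\Gamma_+(\xi),\Gamma_+(\eta)].
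\]
Linearizing $(\nabla+\eta)\Gamma_+(\eta)=X_*(\eta)-C$ and antisymmetrizing, we get
\begin{equation}
(\nabla+\xi+\eta)\Omega=K(\eta)-K(\xi). \label{om}
\end{equation}
Substituting $\eta=-\xi-\nabla$ gives $K=K^\dagger$. Hence $K=\sum_{p\ge0}D^pk_pD^p$ for some matrices $k_p$.

Applying $\ell$ to $\dot C=A(C)$, we find
\begin{equation}
\dot S+SB-AS=E(C),\qquad E(C)=10DC'D+5nC'''+2\gamma uC' . \label{S}
\end{equation}
Since $(D^jS_-)_+=\sum_{i<j}D^{j-1-i}[C^{(i)},C]$, we have
\[
(AS_-)_+=UD^3+4U'D^2+(6U''-V+5nuU)D+4U'''-3V'+10nuU'+10u_1U .
\]
The operator $-(S_-B)_+$ is the adjoint of this one. Therefore the differential part of \eqref{S} is
\begin{align}
&\dot K+KB-AK=E(C)+W,\notag\\
&W=5DU'D+5(U''-V)'+15nuU'+(20-5n)u_1U . \label{K}
\end{align}

We say that a matrix is \emph{derived from $C$} if it can be obtained from $C$ by linear combinations with scalar function coefficients, commutators, $\nabla$, and taking coefficients of $\ell$. Let $\mathcal N$ be the space of matrices $Z$ with $Z''=0$. It is stable under the prime and the dot. By \eqref{rules}, $\ell(Z)=0$ for $Z\in\mathcal N$, and the negative part of this equality gives $[C,Z]=0$. The centralizer of $\mathcal N$ is closed under the operations just listed. Hence \emph{$\mathcal N$ commutes with every matrix derived from $C$}.

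The coefficients of $\ell$ act on $\varphi Z$, $Z\in\mathcal N$, as the partial derivatives $\partial/\partial u_k$ act on $\varphi$. Taylor expansion at any point therefore gives the following \emph{independence property}. If $\sum\varphi_iZ_i=0$, where $Z_i\in\mathcal N$ and the $\varphi_i$ are linearly independent polynomials in the $u_k$, then all $Z_i$ vanish.

Let $\mathcal P$ be the space of all sums $\sum\varphi_iZ_i$ with polynomial $\varphi_i$ and $Z_i\in\mathcal N$. Let $\mathcal J$ be its subspace in which the $\varphi_i$ have no constant term. Then $\mathcal P=\mathcal N\oplus\mathcal J$, both summands are stable under the prime and the dot, and $\mathcal P$ commutes with every matrix derived from $C$.

\section{Central part}\label{s4}

We begin with a scalar observation. Let $\chi\neq0$ be the variational derivative of a homogeneous polynomial, of positive rank, with $\chi_*=\tau D^{2j}+\dotsb$ and $\tau\neq0$. Then
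\begin{equation}
(\dot\chi-A(\chi))_*=(\chi_*)\dot{}+\chi_*B-A\chi_*-E(\chi)=-5\tau_xD^{2j+4}+\dotsb . \label{grow}
\end{equation}
For a conserved density $\tau$ must be constant, so $\chi_p$ is unique for each admissible $p$. If $\chi$ has odd rank, then $\tau$ is not constant, and each application of $\chi\mapsto\dot\chi-A(\chi)$ raises the order of $\chi_*$ by four.

Put $k_{-1}=U+2C$. We prove by descending induction on $p\ge-1$ that
\begin{equation}
k_p=c_p+\sum_{q>p}\varphi_{pq}c_q,\qquad5c_p'=\dot c_{p+2}, \label{ind1}
\end{equation}
where the $c_p$ are derived from $C$ and $\varphi_{pq}$ is a homogeneous polynomial of rank $2(q-p)$, and that for $p\ge0$
\begin{equation}
c_p'=0,\qquad c_p=0\ \text{ if }3\mid p . \label{ind2}
\end{equation}
For large $p$ everything is zero. Assume these assertions for all indices greater than $p$. In particular, $\dot c_q=0$ for $q\ge p+3$.

\emph{Proof of \eqref{ind1}.} The coefficient of $D^{2p+4}$ in \eqref{K} reads
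\[
5k_p'=\dot c_{p+2}+\sum_{q>p}\psi_qc_q ,
\]
where $\psi_q$ is a homogeneous polynomial of odd rank $2(q-p)+1$. It suffices to show that $\psi_q$ is a total $x$-derivative whenever $c_q\neq0$.

This holds for all polynomials of ranks $3$ and $5$. Subtracting the two corresponding primitives from $5k_p$, we get a matrix $\kappa$ with $\kappa'=\dot c_{p+2}+\sum_{q\ge p+3}\psi_qc_q$. Let $\kappa_j$ and $\psi_{q,j}$ result from applying the dot $j$ times to $\kappa$ and $\psi_q$, and put $\chi_{q,j}=\delta\psi_{q,j}/\delta u$. By \eqref{rules},
\[
\ell(\kappa_j)=D^{-1}\sum_{q\ge p+3}(\psi_{q,j})_*c_q .
\]
The coefficient of $D^{-1}$ gives $[\kappa_j,C]=\sum\chi_{q,j}c_q$. We apply $\ell$ again. Since $\ell(\kappa_j)$ commutes with $C$, we obtain
\[
[\kappa_j,S]=\sum_{q\ge p+3}(\chi_{q,j})_*c_q .
\]
The order of the left-hand side is bounded independently of $j$. Different $q$ give different ranks. By the independence property, the order of $(\chi_{q,j})_*$ is therefore bounded for each $q$ with $c_q\neq0$. By \eqref{grow}, this forces $\chi_{q,0}=0$, as required. Note that \eqref{ind1} implies $c_p\in\mathcal N$.

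\emph{Proof of \eqref{ind2}.} Let $p\ge0$. Write $K=\sum K_jD^j$ and $S=\sum S_jD^j$, and put
\[
H(\xi,\eta)=\sum_j\xi^j\ell(K_j)(\eta).
\]
Its component $H_d$ of total degree $d$ is a polynomial in $\xi,\eta,\eta^{-1}$, and it vanishes for large $d$. Let
\[
s=\xi+\eta,\qquad J(\xi,\eta)=5n\xi^3+10\xi\eta(\xi+\eta),\qquad\Delta_j=s^j-\xi^j-\eta^j .
\]
Applying $\ell$ to the coefficients of \eqref{K} gives
\begin{align}
&\dot H+\bigl(\xi^5+\eta^5-(s+\nabla)^5\bigr)H+\dotsb=-(5ns^3-10\xi\eta s)K(s)\notag\\
&\qquad+J(\xi+\nabla,\eta)K(\xi)+J(\eta+\nabla,\xi)S(\eta)+2\gamma C'+\ell(W)+\dotsb . \label{H}
\end{align}
Each omitted term has as a factor a polynomial in the $u_k$ without constant term. These terms raise the degree of $H$ by at most three, and that of $K$ or $S$ by at most one.

By \eqref{ind1}, $S_j\in\mathcal P$ for $j\ge2p-1$, so these coefficients commute with $C$ and its derivatives. Hence $\ell(U)=[S_{2p-2},C]\eta^{2p-1}+\dotsb$, and $\ell(V)$ has degree at most $2p$. It follows that
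\begin{equation}
\ell(W)=5(\xi^2+\xi\eta+\eta^2)\eta^{2p}[S_{2p-2},C]+(\text{terms of degree}<2p+2). \label{lW}
\end{equation}

In degrees at least $2p+3$, the right-hand side of \eqref{H} thus has coefficients in $\mathcal P$. The leading operation on the left is multiplication by $-\Delta_5=-5\xi\eta s(\xi^2+\xi\eta+\eta^2)$. Descending in degree, we see that $H_d$ has coefficients in $\mathcal P$ for $d\ge2p-2$.

We project these components onto $\mathcal N$ along $\mathcal J$, keeping the notation. This removes the omitted terms, and replaces the part of $S$ of order at least $2p-1$ by $\sum_{q\ge p}c_qD^{2q}+pc_p'D^{2p-1}$. In degrees at least $2p+3$, equation \eqref{H} now gives $H_d=0$ for odd $d>2p-2$, and
\[
\Delta_5H_{2q-2}=-g_qc_q\quad(q\ge p),\qquad g_q=-5n\Delta_{2q+3}+10\xi\eta s\bigl(s^{2q}+\xi^{2q}+\eta^{2q}\bigr).
\]
We evaluate at $\xi=\omega$, $\eta=\omega^2$, where $\omega=e^{2\pi i/3}$. At this point $s=-1$ and $\xi^2+\xi\eta+\eta^2=0$. There are three cases.

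If $3\mid p$, then $g_p=15(n-2)\neq0$ at this point, so $c_p=0$.

If $p\equiv1\pmod3$, then $c_{p+2}=0$ by induction, so $c_p'=0$.

Let $p\equiv2\pmod3$. For $q$ not divisible by $3$, we have at our point
\[
\partial_\xi\Delta_5=5(1-\omega),\qquad\partial_\xi g_q=\bigl(20q-5n(2q+3)\bigr)(1-\omega^{2q-1}).
\]
Hence, at this point,
\[
H_{2p-2}=0,\qquad H_{2p+2}=-\bigl(4p+8-n(2p+7)\bigr)c_{p+2}.
\]
Now evaluate the component of degree $2p+2$ of \eqref{H} there. The term $\Delta_5H_{2p-3}$ and the leading term of \eqref{lW} vanish. The rest lies in $\mathcal P$, and its projection is
\begin{align*}
\dot H_{2p+2}-5s^4H_{2p-2}'={}&p\bigl(-(5ns^3-10\xi\eta s)s^{2p-1}+J(\xi,\eta)\xi^{2p-1}+J(\eta,\xi)\eta^{2p-1}\bigr)c_p'\\
&+\bigl(\xi^{2p}\partial_\xi J(\xi,\eta)+\eta^{2p}\partial_\eta J(\eta,\xi)\bigr)c_p'\\
={}&\bigl(5p(n-2)+30(n-1)\bigr)c_p' .
\end{align*}
Substituting $\dot c_{p+2}=5c_p'$, we get $5(n-2)(p+1)c_p'=0$. Thus $c_p'=0$, and the induction is complete.

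Consequently, by \eqref{ind1} with $p=-1$, the characteristic matrix decomposes as
\begin{equation}
C=Y+P,\qquad Y=-\tfrac12U,\qquad P=c+\sum_{q\ge1}\tilde\chi_qc_q\in\mathcal P . \label{dec}
\end{equation}
Here $c=c_{-1}/2$, and $\tilde\chi_q$ is a homogeneous polynomial of rank $2q+2$. Moreover, $c_q'=0$ for $q\ge1$, $\dot c_q=0$ for $q\ge2$, and $\dot c_1=10c'$.

\section{Non-abelian part}\label{s5}

Put $f=-Y$, $h=Y'$ and $b=Y'''+4uY'+2u_1Y$. Since $\mathcal P$ commutes with the matrices derived from $C$, we may replace $C$ by $Y$ in $U$, $V$ and $S_-$. In particular, $[Y',Y]=-2Y$, that is, $[h,f]=-2f$.

All coefficients of $K$ lie in $\mathcal P$, so $\ell(U)=[DS_-,C]+[C',S_-]$ has no differential part. Hence $\ell(Y)=S_-$ and $K=\ell(P)$. Using $(D^3S_-)_+=UD+2U'$, we also get $\ell(h)_+=\ell(b)_+=0$.

The coefficient of $D^0$ in \eqref{K} now becomes
\begin{equation}
[h,b]=(2-n)b+\varepsilon uh+P_1,\qquad\varepsilon=\tfrac25(25n-20-\gamma),\qquad P_1\in\mathcal P . \label{hb}
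\end{equation}
Applying $\ell$ and taking the coefficient of $D^0$, we find $\varepsilon h\in\mathcal P$. Commuting with $f$ gives $\varepsilon f=0$. Thus $Y=0$ unless $\gamma=25n-20$. If $Y=0$, we put $e=a=0$, and the formulas below hold trivially. So let $\varepsilon=0$.

\emph{The generators.} Put $y=h'-2uf$. Differentiating $[h,f]=-2f$ twice and using $f'=-h$, we obtain
\begin{equation}
[y,f]=2h,\qquad[h,y]=2y+[f,b]. \label{y}
\end{equation}
By Morozov's lemma \cite[Ch.~III]{Jac}, matrices with $[h,f]=-2f$ and $h\in\operatorname{Im}\ad f$ are part of an $\mathfrak{sl}_2$-triple. So at every point $\ad h$ is diagonalizable with bounded integer eigenvalues, and its spectral projectors are fixed polynomials in $\ad h$.

Let $2e$ be the component of $y$ of weight $2$. By \eqref{hb}, $[f,b]$ has weight $-n$. Equations \eqref{y} then show that $[e,f]=h$, and that $y-2e$ has weight $-n$, commutes with $f$, and belongs to $\operatorname{Im}\ad f$. Such a vector is zero unless $n$ is a positive integer. We can therefore write $y=2e-na$, with $a=0$ unless $n$ is a positive integer. All relations \eqref{rel} hold.

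\emph{Dependence on $x$.} The derivation $\mathcal D_x=\nabla+\ad X_0$ annihilates $f$ and $h$. Then $\mathcal D_xe$ has weight $2$ and commutes with $f$, so it is zero. Since $y'=b-2uh$, we find
\[
-n\mathcal D_xa=\mathcal D_xy=b-(n+2)a_1 .
\]
The left-hand side has weight $-n$. By \eqref{hb}, the right-hand side contains only the weights $2-n$ and $0$. For positive $n$ it follows that $\mathcal D_xa=0$. Thus $\nabla$ acts on $e,f,h,a$ as $-\ad X_0$.

Together with \eqref{br}, this gives
\begin{align*}
Y''={}&2e-na+2uf,\qquad Y'''=(n+2)a_1-4uh+2u_1f,\\
Y^{(5)}={}&(n+2)\bigl(a_3+2[a,a_2]+[a,z]-(3n+2)ua_1\bigr)+n(n+12)u_1a\\
&-20u_1e+(16u^2-8u_2)h+(2u_3-28uu_1)f .
\end{align*}
Hence $A(Y)=R$, with $R$ given by \eqref{R}.

\emph{Dependence on $t$.} The equation $\dot C=A(C)$ says that $\dot Y=R-P_2$, where $P_2=\dot P-A(P)\in\mathcal P$. Applying the dot to $[Y',Y]=-2Y$, we obtain
\[
[f,R']+[h,R]+2R=2P_2 .
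\]
We evaluate the left-hand side using \eqref{br} and the fact that $z$ and $[a,z]$ commute with $f$ and have weights $2-2n$ and $2-3n$. All terms containing the $u_k$ cancel, and we are left with
\begin{equation}
-5(n+2)\bigl((n-4)a_3+3(n-2)[a,a_2]+2(n-1)[a,z]\bigr)=2P_2 . \label{key}
\end{equation}

At a point where $a=0$, we get $P_2=0$. Where $a\neq0$, the three terms have the distinct weights $6-n$, $4-2n$ and $2-3n$, while $P_2$ commutes with $e,f,h$. As $n\neq2$, weight zero occurs only for $n=6$. In that case $a_3$ would commute with $f$, contrary to \eqref{br}. So $P_2=0$, and each of the three terms vanishes.

Since $a_3\neq0$ when $a\neq0$ and $n\ge3$, we conclude that $a=0$ unless $n=1$ or $n=4$. For $n=4$ we get $[e,z]=0$, whence $6z=[f,[e,z]]=0$.

The identities \eqref{id} are therefore available. They give $\dot Y=[T_0,Y]$ and $T_0'=-u_tf+\frac32\theta$. Put $\mathcal D_tM=-\dot M+[T_0,M]$. Then $\mathcal D_tf=0$ and
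\[
\mathcal D_t(M')=(\mathcal D_tM)'-[T_0',M].
\]
Taking $M=f$ and using $[\theta,f]=0$, we get $\mathcal D_th=0$. Taking $M=h$, we get
\[
2\mathcal D_te-n\mathcal D_ta=[h,\tfrac32\theta].
\]
Only for $n=1$ can $\theta$ be nonzero, and then the three terms have weights $2$, $-1$, $-3$. In all cases, comparison of weights gives $\mathcal D_te=\mathcal D_ta=0$ and $\theta=0$. This establishes \eqref{serre}.

\emph{The conservation laws.} By \eqref{dec}, the equality $P_2=0$ reads
\[
\dot c+\bigl(\tilde\chi_1-u_2-\tfrac1{10}\gamma u^2\bigr)\dot c_1+\sum_{q\ge1}\bigl(\dot{\tilde\chi}_q-A(\tilde\chi_q)\bigr)c_q=0 .
\]
The scalar coefficients have distinct ranks, so every term vanishes.

Let $c_q\neq0$. Compare $K=\sum(\tilde\chi_q)_*c_q$ with \eqref{ind1}. By the independence property, $(\tilde\chi_q)_*$ is self-adjoint with leading term $D^{2q}$. Hence $\tilde\chi_q$ is the variational derivative of a conserved density. So $q$ is admissible and $\tilde\chi_q=\chi_q$. If $\dot c_1\neq0$, then $\rho_*$ is defined as well. Put
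\[
Z_*=c',\qquad Z_0=c-xc',\qquad Z_1=c_1+10tc',\qquad Z_q=c_q\quad(q\ge2).
\]
These matrices are derived from $C$ and satisfy $Z_i'=\dot Z_i=0$. In particular, they commute with one another and with $e,f,h,a$.

Consequently, we have found matrix functions $e,f,h,a,Z_i$ that obey all the relations of the Introduction. Each of them, say $Q$, satisfies
\begin{equation}
Q'=-[\hat X,Q],\qquad\dot Q=[\hat T,Q], \label{par}
\end{equation}
where $\hat X$ and $\hat T$ are built from these functions by \eqref{hat}. Moreover, $C=-f+\sum_i\chi_iZ_i$.

\section{Gauge equivalence}\label{s6}

It remains to make the generators constant. Put $X^\circ=X-\hat X$ and $T^\circ=T-\hat T$. By \eqref{par}, the operators $D_x-\ad X^\circ$ and $D_t-\ad T^\circ$ annihilate the generators. Hence the curvature of $(X,T)$ is the sum of the curvature of $(X^\circ,T^\circ)$ and that of \eqref{hat}, the latter computed as if the generators were constant. The latter is zero, so $(X^\circ,T^\circ)$ is a ZCR. We mark its objects with $\circ$.

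Every generator satisfies $\ell^\circ(Q)=0$. Therefore $\hat X_*=\hat X_\flat+[\Gamma^\circ,\hat X]$, where $\flat$ denotes the linearization of the scalar coefficients only. In symbols,
\[
X_*=X^\circ_*+[\Gamma^\circ,\hat X]+\hat X_\flat=(\nabla+\eta)\Gamma^\circ+\hat X_\flat .
\]
Apply $(\nabla+\eta)^{-1}$ and take the coefficient of $\eta^{-1}$. This gives $C=C^\circ-f+\sum\chi_iZ_i$, so $C^\circ=0$.

A ZCR with zero characteristic matrix is gauge trivial. Indeed, \eqref{om} gives $\Omega^\circ=0$, which is the compatibility condition of the system $G_*=-G\Gamma^\circ$. Under \eqref{gauge} the symbol $\Gamma^\circ$ becomes $G\Gamma^\circ G^{-1}+G_*G^{-1}$, so an invertible solution $G$ makes it zero. By \eqref{gam}, $X^\circ$ and $T^\circ$ then depend only on $x$ and $t$, and a further gauge transformation removes them.

In the resulting gauge, $(X,T)=(\hat X,\hat T)$, and the generators are annihilated by $D_x$ and $D_t$. They are therefore constant.

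Finally, let $(X_a,T_a)$ and $(X_b,T_b)$ be normal forms, possibly of different sizes, and let
\[
D_xG=X_bG-GX_a,\qquad D_tG=T_bG-GT_a .
\]
Regard $G$ as an off-diagonal block in the direct sum of the two ZCRs. Then $G'=\dot G=0$, so $G$ commutes with every matrix derived from $C$.

For a normal form, $f=U/2$, $h=-f'$ and $2e-na=h'-2uf$. Hence $G$ commutes with $f,h,e,a$, and with $C+f=\sum\chi_iZ_i$. By the independence property, it commutes with $Z_0+xZ_*$, with $Z_1-10tZ_*$, and with $Z_q$ for $q\ge2$. Applying $\nabla$ shows that it commutes with $Z_*$, and hence with all $Z_i$. Thus $D_xG=D_tG=0$.

Consequently, every ZCR of \eqref{eq} is gauge equivalent to a normal form. Every matrix $G$ relating two normal forms, invertible or not, is constant and intertwines their generators. This proves the result stated in the Introduction.

\section{The two integrable equations}\label{s7}

For the Sawada--Kotera and Kaup--Kupershmidt equations, $p$ is admissible exactly when $3\nmid p$. Necessity is \eqref{ind2}, applied to $1\times1$ matrices. For sufficiency, take the Lax operator $L=D_x^3+uD_x$ or $L=D_x^3+4uD_x+2u_1$. The conserved density $\operatorname{res}L^{1+2p/3}$ contains $u^{p+2}$ with the coefficient $n^{p+2}\binom{1+2p/3}{p+2}\neq0$. By \eqref{grow}, its variational derivative contains $u_{2p}$.

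We now list the ZCRs of size at most three, modulo the addition of a scalar conservation law. The list follows from the decomposition of the underlying space under $e,f,h$. Let $E_{ij}$ be the matrix units. If $h=0$, the ZCR is abelian. In size two, the only other possibility has $a=0$:
\begin{equation}
X=\begin{pmatrix}0&1\\-u&0\end{pmatrix}. \label{two}
\end{equation}
In size three, the remaining $\mathfrak{sl}_2$-modules have dimensions $3$ or $1+2$.

For the Sawada--Kotera equation, $a$ has weight $-1$. The irreducible module forces $a=0$ and gives the symmetric square of \eqref{two}. The module $1+2$ gives $e=E_{23}$, $f=E_{32}$ and $a=\lambda_1E_{12}+\lambda_2E_{31}$. The relation $(\ad a)^5e=0$ holds because $a^3=0$. Thus
\begin{equation}
X(\lambda_1,\lambda_2)=\begin{pmatrix}0&\lambda_1&0\\0&0&1\\ \lambda_2&-u&0\end{pmatrix},\qquad(\lambda_1,\lambda_2)\sim(r\lambda_1,r^{-1}\lambda_2),\quad r\neq0 , \label{three}
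\end{equation}
and there are no other equivalences among these ZCRs. If $(\lambda_1,\lambda_2)\neq(0,0)$, only scalar matrices commute with $e,f,a$. Then the $Z_i$ are scalar, and $X$ determines a traceless $T$ uniquely. The pair $(0,0)$ gives direct sums of \eqref{two} and a conservation law.

In \eqref{x12} we have $X_1(\lambda)=X(1,\lambda)$. Passing from $(\psi,\psi_x,\psi_{xx})$ to $(\psi_{xx}+u\psi,\psi,\psi_x)$ turns $X_2(\mu)$ into $X(\mu,1)$. A hyperbola $\lambda_1\lambda_2=\lambda\neq0$ is one equivalence class, whereas $\lambda_1\lambda_2=0$ consists of three. Transposition with a change of sign acts as $(\lambda_1,\lambda_2)\mapsto(-\lambda_2,\lambda_1)$. This recovers both statements of \cite{Sak}.

For the Kaup--Kupershmidt equation, $a$ has weight $-4$. The module $1+2$ forces $a=0$. The irreducible module gives $e=E_{12}+E_{23}$, $f=2E_{21}+2E_{32}$ and $a=\lambda E_{31}$. This is the standard Lax pair, and distinct values of $\lambda$, zero included, are inequivalent.

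The irreducible ZCRs of all sizes can also be listed. Together with $(\ad e)^{n+1}a=0$, which is automatic for matrices, \eqref{rel} and \eqref{serre} are Chevalley--Serre relations for the two maximal parabolic subalgebras of the twisted loop algebra of type $A_2^{(2)}$. This is the algebra associated with these equations in \cite{DS}.

By the Gabber--Kac theorem and the loop realization \cite[Theorem~9.11 and Ch.~8]{Kac}, the algebra so presented is the subalgebra of $\mathfrak{sl}_3[\zeta]$ generated by the $3\times3$ generators above, with $\lambda_1=\lambda_2=\zeta$ or $\lambda=\zeta$. It is perfect, and it consists of the polynomials equivariant under a cyclic group of order $4$ or $2$, respectively. Every irreducible finite-dimensional representation of a perfect equivariant map algebra is a tensor product of irreducible evaluation representations at points of distinct orbits \cite{NSS}. So, modulo a scalar conservation law, an irreducible ZCR is a tensor product of an irreducible $\mathfrak{sl}_2$-representation of \eqref{two} and irreducible $\mathfrak{sl}_3$-representations of the standard Lax pair, taken at nonzero values of $\lambda$ with distinct squares.

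Consequently, modulo a scalar conservation law, every $3\times3$ ZCR of the Sawada--Kotera equation is gauge equivalent to one of the following:
\begin{itemize}
\item an abelian ZCR;
\item a direct sum of \eqref{two} and a conservation law;
\item the symmetric square of \eqref{two};
\item $X_1(\lambda)$, for a unique $\lambda\in\mathbb C$;
\item $X_2(0)$.
\end{itemize}
These five possibilities are mutually exclusive. For the Kaup--Kupershmidt equation, the last three are replaced by its single standard family.

\section{Conclusion}\label{s8}

We have identified the ZCRs of \eqref{eq} with the finite-dimensional representations of an explicit Lie algebra in which almost all $Z_i$ act as zero. The algebra is the direct sum of an abelian algebra, with one generator for each basic conservation law, and a second summand. That summand is zero outside Fordy's family, a parabolic subalgebra of type $A_2^{(2)}$ for the Sawada--Kotera and Kaup--Kupershmidt equations, and $\mathfrak{sl}_2$ for the other members of Fordy's family with $n\neq2$. No nilpotent extension is left undetermined.

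Two planes of coefficients are not covered. For $\beta=2\alpha$, which includes the fifth-order flow of the KdV hierarchy, the obstructions in Section~\ref{s4} vanish, and we make no claim. For $\beta=3\alpha$, conservation laws can combine in a non-abelian way. For example, if also $\gamma=0$, put $\sigma=-u_4-\alpha(uu_1)_x$. Then
\begin{align*}
X&=uE_{12}+xuE_{23},\\
T&=\sigma E_{12}+(x\sigma+u_3+\alpha uu_1)E_{23}+\bigl(uu_2-\tfrac12u_1^2+\tfrac13\alpha u^3\bigr)E_{13}
\end{align*}
is a nilpotent ZCR. It has $[C',C]=-E_{13}\neq0$, so it is not gauge equivalent to an abelian one. The restriction $\beta\neq3\alpha$ therefore cannot simply be dropped.

\end{document}
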